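# The trace formula for attractors without differentiability, with applications to monotone inclusions and yield-stress fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the trace bound for the fractal dimension of an attractor from a one-sided energy inequality for differences of solutions. No differentiability of the semigroup is needed. For reaction–diffusion systems with a maximal monotone term we obtain the optimal bound $O(L^{d/2})$, which closes a gap left open by Pražák, Priyasad and Zelina. For planar Bingham flow we obtain the bound $0.039\,G$, where $G$ is the Grashof number, for every yield stress. For the three-dimensional Ladyzhenskaya and Smagorinsky models with exponent $p\ge5/2$ we obtain $O(\nu^{-3/2})$.

## 1. Introduction

### 1.1 Previous results

The best general bounds for attractor dimension come from the trace formula of Constantin, Foias and Temam [5, 21], refined by Chepyzhov and Ilyin [4]. That formula requires a uniformly quasi-differentiable semigroup. Obstacles and yield stresses are incompatible with the usual proofs of this property. Smoothing and short-trajectory methods [16] avoid it, but they need upper bounds on differences of the nonlinear terms and give larger estimates.

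**Nonsmooth reaction–diffusion equations.** Consider the scalar problem
$$u_t-\Delta u+\Gamma(u)\ni f(u),\qquad f'\le L,$$
where $\Gamma$ is maximal monotone. Pražák, Priyasad and Zelina [18] prove $\dim_F\mathcal A\le cL^d\log^2L$. For $\Gamma=0$ the sharp order is $L^{d/2}$, and they state the gap as an open problem.

For systems constrained to a bounded convex set, Segatti and Zelik [19] prove finite-dimensionality when the set is a simplex or has smooth boundary. For supercritical systems with $f'\ge-K$, Kostianko, Sun and Zelik [12] prove it under additional growth and convexity conditions.

**Planar Bingham flow.** Seregin [20] constructed the attractor and gave an estimate concerning its dimension; see also [13]. Łukaszewicz [15] announced finite fractal dimension by short trajectories. We therefore claim no priority for finiteness. For Navier–Stokes flow the dimension is $O(G)$ by Temam's theorem, with an explicit constant in [11]. To our knowledge, no bound of this order was known with a yield stress.

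**Three-dimensional Ladyzhenskaya fluids.** Explicit bounds were obtained by short trajectories in [3, 17]. For the Smagorinsky exponent $p=3$, the $L^2\to H^1$ smoothing constant in [17] is at least of order $\nu^{-1}$. That argument must therefore resolve at least of order $\nu^{-3}$ spatial modes. The trace formula has been applied to planar and regularised versions of the model; see the introduction of [17].

### 1.2 The abstract theorem

Let $H$ be a real Hilbert space and $V\subset H$ a linear subspace. For a quadratic form $q$ on $V$, put
$$\operatorname{Tr}_+q=\sup\Big\{\sum_{l=1}^nq(e_l):\ n\ge0,\ e_1,\dots,e_n\in V\text{ orthonormal in }H\Big\}.$$
Balls are closed, and $\dim_F$ is the upper box-counting dimension in $H$.

Call $h:[0,T]\to\mathbb R$ *upper absolutely continuous* if $h(t)-h(s)\le\int_s^t\psi$ for some $\psi\in L^1$ and all $s\le t$. An inequality $h'\le\cdots$ will mean that $h$ has this property and that the inequality holds almost everywhere. This includes energy inequalities in integrated form.

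Let $S(t):X\to X$ be a semigroup on a totally bounded set $X\subset H$. Fix $a\ge0$ and $b>0$, and assume the following for every sufficiently large $T$.

**(H1)** For each $z\in X$ there are quadratic forms $q_{z,t}$ on $V$ and a function $\alpha_z\in L^1(0,T)$ with
$$\operatorname{Tr}_+q_{z,t}\le\alpha_z(t)\quad\text{a.e.},\qquad\int_0^T\alpha_z\le aT.$$

**(H2)** For every $\eta>0$ there is $\rho>0$ with the following property. If $z\in X$ and $x,y\in X\cap B(z,\rho)$, then $w(t)=S(t)x-S(t)y$ lies in $V$ for a.e. $t$, and
$$\frac12\frac d{dt}\|w\|^2+b\|w\|^2\le q_{z,t}(w)+r(t)\|w\|^2\quad\text{on }[0,T].\tag{1}$$
Here $r\ge0$ may depend on $x,y,z$, and $\int_0^Tr\le\eta$.

**Theorem A.** *Every set $Y\subset X$ with $S(t)Y=Y$ for all $t\ge0$ satisfies*
$$\dim_FY\le a/b.$$
*Suppose also that $X$ is compact and each $S(t)$ is continuous. Then for any $d_0>a/b$ and $b'<b$ there are $T>0$ and a compact set $\mathcal M\subset X$ with*
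$$S(T)\mathcal M\subset\mathcal M,\qquad\dim_F\mathcal M\le d_0,\qquad\operatorname{dist}(S(t)X,\mathcal M)\le Ce^{-b't}.$$

### 1.3 Reaction–diffusion inclusions

Let $\Omega\subset\mathbb R^d$ be any bounded open set. For $u$ with values in $\mathbb R^m$, consider
$$u_t-\mathsf a\Delta u+\mathcal G(u)\ni Lu+g,\qquad u|_{\partial\Omega}=0.\tag{2}$$
Here $L>0$, $g\in L^2$, and the constant matrix $\mathsf a$ satisfies $\mathsf a\xi\cdot\xi\ge\kappa|\xi|^2$ with $\kappa>0$. The graph $\mathcal G$ is maximal monotone on $\mathbb R^m$, with $0\in\mathcal G(0)$. For dissipativity we assume
$$(\sigma-L\xi)\cdot\xi\ge-C(1+|\xi|)\qquad\text{whenever }\sigma\in\mathcal G(\xi).\tag{3}$$
Let $\omega_d$ be the volume of the unit ball, and put
$$W=m\,\frac{\omega_d|\Omega|}{(2\pi)^d}\Big(\frac L\kappa\Big)^{d/2}.$$

**Theorem B.** *Problem (2) has a global attractor $\mathcal A$ in the $L^2$ metric, and*
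$$\dim_F\mathcal A\le(1+2/d)^{d/2}\,W<e\,W.$$
*If $\mathsf a=\kappa I$, $g=0$ and $\mathcal G$ vanishes near the origin, then $\dim_F\mathcal A\ge(1-o(1))W$ as $L/\kappa\to\infty$.*

After moving a constant into $g$, this covers the three settings above:

- $\mathcal G=\Gamma+L\,\mathrm{id}-f$ gives the equation of [18]. The answer to the question there is $L^{d/2}$, and our constant is asymptotically optimal within a factor $e$.
- $\mathcal G=\partial I_{\mathcal K}$ gives the obstacle problem for *every* closed bounded convex set $\mathcal K\ni0$.
- $\mathcal G=f+K\,\mathrm{id}$ gives the systems of [12], with no growth or convexity condition.

### 1.4 Fluids

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Write $Du=\frac12(\nabla u+\nabla u^{\mathsf T})$, and use the Frobenius norm for matrices. Consider
$$\begin{gathered}u_t+(u\cdot\nabla)u+\gamma u-\operatorname{div}(2\nu Du+\Sigma)+\nabla\pi=f,\\ \Sigma\in\mathcal G(Du),\qquad\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\end{gathered}\tag{4}$$
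with $\nu>0$, $\gamma\ge0$ and $f\in L^2$. Now $\mathcal G$ is a monotone graph on symmetric matrices with $0\in\mathcal G(0)$. On this graph we assume
$$|\Sigma|\le C(1+|D|)^{p-1},\qquad(\Sigma_1-\Sigma_2):(D_1-D_2)\ge\nu_1|D_1-D_2|^p.$$
We require $p\ge1+d/2$ and $\nu_1\ge0$, with $\nu_1>0$ if $p>2$.

Planar Bingham flow with yield stress $\tau$ is the case $\mathcal G=\tau\,\partial|\cdot|$, $p=2$, $\nu_1=0$. The Ladyzhenskaya model is $\mathcal G(D)=c|D|^{p-2}D$, with $\nu_1=2^{2-p}c$. A yield stress may be added to it.

Let $\mathcal A$ be the set of values of weak solutions that are defined and bounded in $L^2$ for all $t\in\mathbb R$. This is the global attractor whenever the initial value problem is solvable for all data, as it is for the Bingham [6, Ch. VI] and Ladyzhenskaya [14, Ch. 2] models. Write
$$\langle F(u)\rangle=\limsup_{T\to\infty}\ \sup_{u(0)\in\mathcal A}\frac1T\int_0^TF(u(t))\,dt.$$

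**Theorem C.** *With absolute constants $C$, for every $b>0$,*
$$\dim_F\mathcal A\le\frac C{b\,\nu^{d/2}}\Big\langle\int_\Omega(|Du|+b-\gamma)_+^{1+d/2}\,dx\Big\rangle.\tag{5}$$
*If $d=2$, and $c_{LT}\le1.457/(2\pi)$ is the Lieb–Thirring constant, then*
$$\dim_F\mathcal A\le\frac{\sqrt{c_{LT}}}{4\pi}\,G\le0.039\,G,\qquad G=\frac{\|f\|\,|\Omega|}{\nu^2}.\tag{6}$$
*If $d=3$, then*
$$\dim_F\mathcal A\le C\,\frac{|\Omega|}{\nu^{3/2}}\Big(\frac{\|f\|}{\nu_1|\Omega|^{1/6}}\Big)^{\frac3{2(p-1)}}.\tag{7}$$

The bounds (6) and (7) do not depend on the yield stress. We do not claim that they are sharp.

### 1.5 Related methods

Our setting resembles that of Efendiev and Zhigun [8], who build on Efendiev and Zelik [7]. They treat a degenerate chemotaxis system without linearising it. They compare two solutions near a reference state, in a Hilbert metric for which the degenerate term is monotone. The difference satisfies a contraction inequality, up to a perturbation that depends on the reference state through its superlevel sets. Local coverings, uniform in that state, are then iterated.

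Inequality (1) has this form, and in (5) the perturbation lives on a superlevel set of the reference strain rate. In [8] the covering step uses parabolic regularity of the difference, including its time derivative. Our hypotheses give no such estimate. Our covering step uses Lemmas 1 and 2.

Measuring box dimension by kernel energies is a known device; see [9]. Monotonicity of Gaussian-smoothed entropies under contractions appears in work on the Kneser–Poulsen problem [1]. Operators $0\le P\le I$ are the density matrices of Lieb–Thirring theory [10]. The link used here is that the derivative of a Gaussian pair energy is controlled by a trace against such an operator.

## 2. Two lemmas on finitely many points

**Lemma 1.** *Let $x_1,\dots,x_N\in V$, and put $x_{jk}=x_j-x_k$ and $K_{jk}=e^{-\|x_{jk}\|^2/2}$. For every quadratic form $q$ on $V$,*
$$\sum_{j,k}K_{jk}\,q(x_{jk})\le(\operatorname{Tr}_+q)\sum_{j,k}K_{jk}.$$

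*Proof.* Let $F$ be the span of the $x_j$, and let $\xi$ be a standard Gaussian vector in $F$. For $x\in F$ we have $\mathbb E\,e^{\mathrm i(\xi,x)}=e^{-\|x\|^2/2}$. Differentiating twice in the direction of a unit vector $v\in F$ gives
$$\mathbb E\big[(\xi,v)^2e^{\mathrm i(\xi,x)}\big]=\big(1-(x,v)^2\big)e^{-\|x\|^2/2}.$$
Put $x=x_{jk}$ and sum over $j,k$:
$$\sum_{j,k}K_{jk}\big(1-(x_{jk},v)^2\big)=\mathbb E\Big[(\xi,v)^2\Big|\sum_je^{\mathrm i(\xi,x_j)}\Big|^2\Big]\ge0.$$
Hence, with $E=\sum K_{jk}$, the symmetric operator
$$P=\frac1E\sum_{j,k}K_{jk}\,x_{jk}\otimes x_{jk}$$
on $F$ satisfies $0\le P\le I$. Let $(e_l)$ be an orthonormal eigenbasis of $P$, with eigenvalues $p_l\in[0,1]$. Write $q(x)=(Qx,x)$ on $F$. Then
$$\frac1E\sum_{j,k}K_{jk}\,q(x_{jk})=\operatorname{tr}(QP)=\sum_lp_l\,q(e_l)\le\sum_{l:\,q(e_l)>0}q(e_l)\le\operatorname{Tr}_+q.\qquad\square$$

We need two facts about upper absolutely continuous functions.

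First, $h-\int_0^{\cdot}\psi$ is nonincreasing. So $h$ is bounded and differentiable a.e., and $h(T)-h(0)\le\int_0^Th'$.

Second, let $h_1,\dots,h_n$ be nonnegative and upper absolutely continuous. Let $\Phi$ be $C^1$ on $[0,\infty)^n$ and nondecreasing in each variable. Then $\Phi(h_1,\dots,h_n)$ is upper absolutely continuous, because its increment is at most $C\sum_l(h_l(t)-h_l(s))_+$.

**Lemma 2.** *Let $u_1,\dots,u_N:[0,T]\to H$. Suppose that the differences $w_{jk}=u_j-u_k$ lie in $V$ for a.e. $t$ and satisfy*
$$\frac12\frac d{dt}\|w_{jk}\|^2+\beta(t)\|w_{jk}\|^2\le q_t(w_{jk}),\qquad\operatorname{Tr}_+q_t\le\alpha(t).$$
*Assume $\alpha,\beta\in L^1(0,T)$, $\int_0^T\alpha\le A$ and $\int_0^T\beta\ge B$. If $\delta>0$, all $\|w_{jk}(0)\|\le\delta$, and $N\ge2e^{A+1}$, then*
$$\min_{j\ne k}\|w_{jk}(T)\|\le\sqrt{A+2}\;e^{-B}\delta.$$

*Proof.* Put
$$x_j(t)=\frac{\sqrt2}\delta\exp\Big(\int_0^t\beta\Big)w_{j1}(t),\qquad E(t)=\sum_{j,k}e^{-\|x_{jk}(t)\|^2/2}.$$
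By homogeneity, $\frac12\frac d{dt}\|x_{jk}\|^2\le q_t(x_{jk})$. By the second fact above, $-\log E$ is upper absolutely continuous. Lemma 1 gives, for a.e. $t$,
$$(-\log E)'=\frac1E\sum_{j,k}K_{jk}\,\frac12\frac d{dt}\|x_{jk}\|^2\le\frac1E\sum_{j,k}K_{jk}\,q_t(x_{jk})\le\alpha(t).$$
Since $E(0)\ge N^2/e$, it follows that $E(T)\ge N^2e^{-A-1}$.

Let $\ell=\min_{j\ne k}\|x_{jk}(T)\|$. Separating the diagonal terms gives $E(T)\le N+N^2e^{-\ell^2/2}$. Therefore
$$e^{-\ell^2/2}\ge e^{-A-1}-\frac1N\ge\frac12e^{-A-1}\ge e^{-A-2}.$$
Thus $\ell^2\le2(A+2)$, which implies the claim. $\square$

## 3. Proof of Theorem A

For large $T$, set
$$N=\lceil2e^{aT+1}\rceil,\qquad\theta=2\sqrt{aT+2}\;e^{1-bT}<1.$$
Take $\rho$ from (H2) with $\eta=N^{-2}$.

**Local covering.** Let $z\in X$, $0<\varepsilon\le\rho$ and $Z\subset X\cap B(z,\varepsilon)$. Take any $N$ points of $Z$, and let $r_{jk}$ be the functions in (1) for the corresponding pairs. Their trajectories satisfy the hypotheses of Lemma 2 with
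$$q_t=q_{z,t},\quad\beta=b-\sum_{j,k}r_{jk},\quad A=aT,\quad B=bT-1,\quad\delta=2\varepsilon.$$
So two of the $N$ images under $S(T)$ are at distance at most $\theta\varepsilon$.

Consequently, any subset of $S(T)Z$ whose mutual distances exceed $\theta\varepsilon$ has fewer than $N$ points. Taking a maximal such subset, we cover $S(T)Z$ by at most $N$ balls of radius $\theta\varepsilon$ centred in $S(T)Z$.

**Iteration.** Cover $X$ by $N_0$ balls of radius $\rho$ centred in $X$. By induction, $S(nT)X$ is covered by balls of radius $\rho\theta^n$ whose centres form a set
$$Z_n\subset S(nT)X,\qquad\#Z_n\le N_0N^n.$$
For the induction step, apply the local covering to $S(nT)X\cap B(z,\rho\theta^n)$ for each $z\in Z_n$.

An invariant set $Y$ lies in every $S(nT)X$. Hence
$$\dim_FY\le\frac{\log N}{\log(1/\theta)}=\frac{aT+O(1)}{bT-O(\log T)}.$$
Letting $T\to\infty$ gives $\dim_FY\le a/b$.

**The exponential attractor.** We use the standard construction. Let $\mathcal M$ be the closure of $\bigcup_{n,k\ge0}S(kT)Z_n$. It is compact and $S(T)\mathcal M\subset\mathcal M$. For $t\ge nT$ we have $S(t)X\subset S(nT)X$, so $\operatorname{dist}(S(t)X,\mathcal M)\le\rho\theta^n$.

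Fix $l\ge1$. The terms of the union with $n+k\ge l$ lie in $S(lT)X$. The remaining terms contain at most $l^2N_0N^l$ points. Thus $(1+l^2)N_0N^l$ balls of radius $\rho\theta^l$ cover $\mathcal M$, and $\dim_F\mathcal M\le\log N/\log(1/\theta)$. For large $T$ this is at most $d_0$, and $\theta\le e^{-b'T}$. $\square$

**Corollary 3.** *Let $\Lambda$ be self-adjoint on $H$, bounded above, with compact resolvent. Let $q$ be its quadratic form, with form domain $V$, and let $\mu_1\ge\mu_2\ge\cdots\to-\infty$ be its eigenvalues. Suppose that differences of trajectories on a compact invariant set $Y$ lie in $V$ a.e. and satisfy $\frac12\frac d{dt}\|w\|^2\le q(w)$. Then*
$$\dim_FY\le\inf_{b>0}\frac1b\sum_j(\mu_j+b)_+\le n+\frac{\mu_1+\dots+\mu_n}{|\mu_{n+1}|}<n+1,$$
*where $n\ge0$ is the largest integer with $\mu_1+\dots+\mu_n\ge0$.*

*Proof.* Expanding in eigenvectors and using Bessel's inequality gives $\operatorname{Tr}_+(q+b\|\cdot\|^2)\le\sum_j(\mu_j+b)_+$. Apply Theorem A with $X=Y$ and $r=0$. For the second inequality, take $b=-\mu_{n+1}>0$. $\square$

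This is the Kaplan–Yorke expression, with no loss in the constant.

We also record a compactness criterion that needs no time derivatives.

**Lemma 4.** *Let $V$ be a normed space compactly embedded in $H$. Suppose that for all $x,y$ in a set $Z$ and all $t\in[0,1]$,*
$$\|S(1)x-S(1)y\|\le C\|S(t)x-S(t)y\|,\qquad\int_0^1\|S(s)x-S(s)y\|_V^2\,ds\le C.$$
*Then $S(1)Z$ is totally bounded.*

*Proof.* Let $(x_n)$ be a sequence in $Z$. By Fatou's lemma, $\liminf_n\|S(t)x_n-S(t)x_1\|_V<\infty$ for some $t\in(0,1)$. A subsequence of $S(t)x_n$ is therefore Cauchy in $H$. The corresponding subsequence of $S(1)x_n$ is then Cauchy too. $\square$

## 4. Proof of Theorem B

Take $H=L^2(\Omega;\mathbb R^m)$ and $V=H_0^1(\Omega;\mathbb R^m)$.

**The semigroup.** By Lax–Milgram, $-\mathsf a\Delta$ is maximal monotone with domain $\{u\in V:\Delta u\in H\}$. Let $\mathcal G_\lambda$ be the Yosida approximation of $\mathcal G$. By [2, Théorème 2.4], the sum $-\mathsf a\Delta+\mathcal G$ is maximal monotone provided that, for each $h\in H$, the solutions of
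$$u_\lambda-\mathsf a\Delta u_\lambda+\mathcal G_\lambda(u_\lambda)=h$$
have $\mathcal G_\lambda(u_\lambda)$ bounded in $H$ as $\lambda\to0$.

The map $\mathcal G_\lambda$ is Lipschitz and monotone, and it vanishes at $0$. Hence $\mathcal G_\lambda(u_\lambda)\in V$, and difference quotients give
$$(\mathcal G_\lambda(u_\lambda),-\Delta u_\lambda)=\sum_k\int_\Omega\partial_k\big(\mathcal G_\lambda(u_\lambda)\big)\cdot\partial_ku_\lambda\ge0.$$
Testing with $-\Delta u_\lambda$ yields $\kappa\|\Delta u_\lambda\|\le\|h\|$. The equation then gives the required bound.

By [2, Théorème 3.17], (2) generates a continuous semigroup on the closure of the domain of this sum. Data in the domain give strong solutions. All other trajectories are locally uniform limits of strong solutions in $H$.

**Upper bound.** For a difference $w$ of strong solutions, monotonicity gives
$$\frac12\|w(t)\|^2+\kappa\int_s^t\|\nabla w\|^2\le\frac12\|w(s)\|^2+L\int_s^t\|w\|^2\qquad(s\le t).\tag{8}$$
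By weak lower semicontinuity, (8) holds for all trajectories.

Testing (2) with $u$ and using (3) gives
$$\frac12\frac d{dt}\|u\|^2+\kappa\|\nabla u\|^2\le C(1+\|u\|).$$
So there is a bounded absorbing set. By (8) and Lemma 4, its image under $S(1)$ is precompact. A continuous semigroup with a compact absorbing set has a global attractor, which consists of the bounded complete trajectories [21, Ch. I].

By (8), Corollary 3 applies with $\Lambda=L+\kappa\Delta$. Let $\lambda_j$ be the scalar Dirichlet eigenvalues. The Berezin–Li–Yau inequality [10] states that
$$\sum_j(\zeta-\lambda_j)_+\le\frac2{d+2}\,\frac{\omega_d|\Omega|}{(2\pi)^d}\,\zeta^{1+d/2}\qquad(\zeta>0).$$
Each $\lambda_j$ occurs $m$ times for $\mathbb R^m$-valued functions. Therefore
$$\dim_F\mathcal A\le\frac{2m}{d+2}\,\frac{\omega_d|\Omega|}{(2\pi)^d}\,\frac{(L+b)^{1+d/2}}{\kappa^{d/2}\,b}.$$
The choice $b=2L/d$ gives $(1+2/d)^{d/2}W$.

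**Lower bound.** This is the classical count of unstable modes. Let $F\subset L^\infty$ be the span of the vector-valued eigenfunctions with $\kappa\lambda_j<L$. For small $u_0\in F$ and all $t\le0$, the function $e^{t(L+\kappa\Delta)}u_0$ takes values where $\mathcal G$ vanishes. It therefore solves (2), and it extends forward to a bounded complete trajectory.

So $\mathcal A$ contains a ball of $F$. By Weyl's law [10],
$$\dim_F\mathcal A\ge m\,\#\{j:\kappa\lambda_j<L\}=(1+o(1))W.\qquad\square$$

The lower bound occurs within the class of [18]. Take $\Gamma(\xi)=0$ for $|\xi|<1$ and $\Gamma(\xi)=\xi$ for $|\xi|>1$, with the jumps filled in. Take a bounded $f\in C^1$ with $f'\le L$ and $f(\xi)=L\xi$ near $0$.

## 5. Proof of Theorem C

Let $H$ and $V_p$ be the closures of the solenoidal fields in $C_c^\infty(\Omega)$ with respect to $L^2$ and $W^{1,p}$. Put $V=V_2$ and $s=1+d/2$. On $V$ we have $2\|Dw\|^2=\|\nabla w\|^2$. Let $\lambda_1$ now denote the first Stokes eigenvalue.

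A weak solution is a function $u\in C_tH\cap L^p_{\rm loc}V_p$ that satisfies (4) against test fields in $V_p$, with a measurable selection $\Sigma\in\mathcal G(Du)$. By interpolation, $u\in L^{p(d+2)/d}$ on bounded time intervals. Since $p\ge(3d+2)/(d+2)$, both $u\otimes u$ and $\Sigma$ lie in $L^{p'}$ there. Thus $u_t\in L^{p'}_{\rm loc}V_p^*$, and solutions and their differences are admissible test functions.

**Step 1: energy bounds.** Testing with $u$ gives
$$\frac12\frac d{dt}\|u\|^2+\nu\|\nabla u\|^2+\nu_1\|Du\|_p^p\le(f,u).$$
Hence $\|u\|\le\|f\|/(\nu\lambda_1)$ on $\mathcal A$, and
$$\langle\|\nabla u\|^2\rangle\le\frac{\|f\|^2}{\nu^2\lambda_1},\qquad\nu_1\langle\|Du\|_p^p\rangle\le\langle(f,u)\rangle.\tag{9}$$
Also $\int_0^T\|Du\|_s^s\le C(1+T)$, uniformly on $\mathcal A$. For $d=2$ this follows from the $\nu$ term. For $d=3$ it follows from the $\nu_1$ term and $s\le p$.

**Step 2: stability.** For two solutions $u,v$ and $w=u-v$, monotonicity gives
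$$\frac12\frac d{dt}\|w\|^2+\gamma\|w\|^2+\nu\|\nabla w\|^2+\nu_1\|Dw\|_p^p\le-\int_\Omega w\cdot(Du)w.\tag{10}$$
The Gagliardo–Nirenberg inequality reads $\|w\|_{2s'}^2\le C\|w\|^{2/s}\|\nabla w\|^{2/s'}$. Together with Hölder's and Young's inequalities, it gives, for every matrix field $M$ and every $\varepsilon>0$,
$$\int_\Omega|M|\,|w|^2\le\varepsilon\|\nabla w\|^2+C_\varepsilon\|M\|_s^s\,\|w\|^2.\tag{11}$$
Use (11) in (10) with $M=Du$ and $\varepsilon=\nu/2$. Step 1 and Gronwall's lemma give, uniformly on $\mathcal A$,
$$\sup_{[0,T]}\|w\|^2+\int_0^T\big(\nu\|\nabla w\|^2+\nu_1\|Dw\|_p^p\big)\le C_T\|w(0)\|^2.\tag{12}$$
So $S(t)$ is well defined on $\mathcal A$, and $S(t)\mathcal A=\mathcal A$. By Lemma 4, $\mathcal A$ is totally bounded. When solutions exist for all data, the same estimates on bounded sets give a compact absorbing set, so $\mathcal A$ is the global attractor.

From (12), using Hölder's inequality if $d=3$, we also get
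$$\int_0^T\|Dw\|_s^s\,dt\to0\quad\text{as }\|w(0)\|\to0,\ \text{uniformly on }\mathcal A.\tag{13}$$

**Step 3: freezing the reference trajectory.** Fix $b>0$ and $0<\mu<\nu$. For $z\in\mathcal A$ and $U(t)=S(t)z$, define
$$q_{z,t}(w)=-\mu\|\nabla w\|^2-\int_\Omega w\cdot(DU(t))w+(b-\gamma)\|w\|^2.$$
In (10), write $Du=DU+D(u-U)$. Apply (11) to the second part with $\varepsilon=\nu-\mu$. This gives (1) with
$$r(t)=C_{\nu-\mu}\|D(u-U)(t)\|_s^s.$$
By (13), applied to $u-U$, hypothesis (H2) holds on $X=\mathcal A$.

Suppose now that $\operatorname{Tr}_+q_{z,t}\le\Psi(U(t))$ for a functional $\Psi$ with $\langle\Psi\rangle<\infty$. Then (H1) holds for every $a>\langle\Psi\rangle$, and Theorem A gives
$$\dim_F\mathcal A\le\langle\Psi\rangle/b.\tag{14}$$

**Step 4: proof of (5).** The Lieb–Thirring inequality [10] bounds the sum of the moduli of the negative eigenvalues of $-\mu\Delta-\phi$ on $L^2(\mathbb R^d)$ by $C\mu^{-d/2}\int\phi_+^{1+d/2}$. Extend the fields by zero, and apply it to the direct sum of $d$ copies of this operator, with $\phi=(|DU|+b-\gamma)\mathbf 1_\Omega$. We obtain
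$$\operatorname{Tr}_+q_{z,t}\le C\mu^{-d/2}\int_\Omega(|DU|+b-\gamma)_+^s.$$
Now (14) with $\mu=\nu/2$ gives (5).

**Step 5: proof of (6).** Let $d=2$, and let $e_1,\dots,e_n\in V$ be orthonormal in $H$. Put $\varrho=\sum|e_l|^2$ and $\mathcal E=\sum\|\nabla e_l\|^2$. By [11, Theorems 2.1 and 2.2],
$$\|\varrho\|^2\le c_{LT}\,\mathcal E,\qquad\mathcal E\ge\frac{2\pi n^2}{|\Omega|},\qquad\lambda_1\ge\frac{2\pi}{|\Omega|}.$$
The numerical bound for $c_{LT}$, due to Frank, Hundertmark, Jex and Nam, is also recorded there.

The matrix $DU$ is symmetric and trace-free, so its eigenvalues are $\pm|DU|/\sqrt2$. Also $\|DU\|/\sqrt2=\|\nabla U\|/2$. Hence
$$\begin{aligned}\sum_lq_{z,t}(e_l)&\le-\mu\mathcal E+\tfrac12\|\nabla U\|\sqrt{c_{LT}\mathcal E}+bn\\&\le\frac{c_{LT}\|\nabla U\|^2}{8\mu}-\frac{\mu\pi n^2}{|\Omega|}+bn\\&\le\frac{c_{LT}\|\nabla U\|^2}{8\mu}+\frac{b^2|\Omega|}{4\pi\mu}.\end{aligned}$$
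Apply (14) and (9), and let $\mu\uparrow\nu$:
$$\dim_F\mathcal A\le\frac{c_{LT}\|f\|^2|\Omega|}{16\pi\nu^3\,b}+\frac{b\,|\Omega|}{4\pi\nu}.$$
The infimum over $b>0$ is $\sqrt{c_{LT}}\,G/(4\pi)$.

**Step 6: proof of (7).** Let $d=3$, and put $R_k=\big(|\Omega|^{-1}\langle\|Du\|_k^k\rangle\big)^{1/k}$. Hölder's inequality gives $R_2\le R_{5/2}\le R_p$. By (5),
$$\dim_F\mathcal A\le\frac{C|\Omega|}{\nu^{3/2}}\,\inf_{b>0}\frac{R_{5/2}^{5/2}+b^{5/2}}b\le C|\Omega|\Big(\frac{R_p}\nu\Big)^{3/2}.$$
By (9) and the Faber–Krahn bound $\lambda_1\ge c|\Omega|^{-2/3}$,
$$\nu_1|\Omega|R_p^p\le\|f\|\sqrt{2/\lambda_1}\;|\Omega|^{1/2}R_2\le C\|f\|\,|\Omega|^{5/6}R_p.$$
Thus $R_p^{p-1}\le C\|f\|/(\nu_1|\Omega|^{1/6})$, and (7) follows. The constant is absolute because $3/(2(p-1))\le1$. $\square$
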